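\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\tle}{\trianglelefteq}
\newcommand{\ex}{\rightarrow^{\exists}}
\newcommand{\nex}{\nrightarrow^{\exists}}
\newcommand{\all}{\rightarrow^{\forall}}
\newcommand{\nall}{\nrightarrow^{\forall}}
\newcommand{\Psim}{P_{\mathrm{sim}}}
\newcommand{\Rsim}{R_{\mathrm{sim}}}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\New}{\mathit{New}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\kw}[1]{\textbf{#1}}
\DeclareMathOperator{\pre}{pre}
\DeclareMathOperator{\cur}{cur}

\begin{document}

\title{A Simple and Efficient Simulation Algorithm on Kripke Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a Kripke structure with $n$ states, $m$ transitions and $p$ simulation
equivalence classes. Ranzato showed that its simulation preorder can be computed
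in $O(pm\log n)$ time with $O(p^2\log p+n\log n)$ bits, and C\'ec\'e later
lowered the time to $O(pm)$. We give a short, self-contained proof of both
results. Our algorithm has one rule for deleting a pair of blocks and one for
splitting a block, and it never needs its current relation to be transitive.
In place of the usual matrix of counters it uses cursors that only move
forward, and which need no recounting when a block is split.
\end{abstract}

\section{Introduction}
The simulation preorder serves to compare the behaviours of states and to shrink
a system before it is model checked. The number $p$ of simulation equivalence
classes may be far smaller than the number $n$ of states or the number $m$ of
transitions. One therefore wants a fast algorithm whose tables are indexed by
pairs of classes rather than by pairs of states.

\paragraph{State of the Art.}
The table lists the algorithms most relevant here. Space is measured in bits and
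excludes the input. As in \cite{ran14}, the table counts one pass over the
structure as $O(m)$ time; Theorem~\ref{complexity} will not need this convention.
The space bound of GPP is the corrected one given in \cite{cec13,ran14}.
\begin{center}\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l||l|l|}
\hline
\textbf{Algorithm} & \textbf{Space} & \textbf{Time}\\
\hline\hline
Henzinger, Henzinger, Kopke \cite{hhk95} & $O(n^2\log n)$ & $O(nm)$\\
Gentilini, Piazza, Policriti (GPP) \cite{gpp03,gp08} & $O(p^2\log p+n\log n)$ & $O(p^2m)$\\
Ranzato, Tapparo \cite{rt10} & $O(pn\log n)$ & $O(pm)$\\
Ranzato (ESim) \cite[Theorem~4.2]{ran14} & $O(p^2\log p+n\log n)$ & $O(pm\log n)$\\
C\'ec\'e \cite{cec17} & $O(p^2\log p+n\log n)$ & $O(pm)$\\
\hline
CSim (this paper) & $O(p^2\log p+n\log n)$ & $O(pm)$\\
\hline
\end{tabular}
\end{center}
ESim and C\'ec\'e's algorithm both build a decreasing sequence of preorders, and
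both rely on counters indexed by pairs of blocks. ESim repairs its counters after
a split by Hopcroft's smaller-half method, which costs the factor $\log n$.
C\'ec\'e avoids this factor by counting only from a representative state of each
block. To justify this he develops a notion of stability of a preorder with
respect to a coarser one, and he stabilizes the partition before every step that
refines the relation.

\paragraph{Contributions.}
We prove Ranzato's theorem, in the stronger form due to C\'ec\'e, by means of a
Cursor-based Simulation algorithm, CSim. The bounds are not new. The contribution
is a simpler algorithm and proof, resting on three points.
\begin{itemize}
\item[(1)] Both refinement rules are safe for \emph{any} relation that contains
the simulation preorder. So the partition need not be stable when pairs are
deleted, and the intermediate relations need not be preorders. Transitivity is
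recovered once, at the end.
\item[(2)] Deletions can therefore be carried on until none is possible, and only
then is a single block split. There are fewer than $p$ splits, so each can afford
a plain pass over the whole structure.
\item[(3)] To test whether a block has a transition into a shrinking set, we keep
a cursor into its transitions. When the block is split, both halves resume where
it stopped. This replaces the counter matrices, the smaller-half method and the
representatives.
\end{itemize}

Several ingredients are borrowed. Backward propagation of deletions comes from
\cite{hhk95}, and its amortization over blocks follows \cite{rt10}. Acyclic
relations on blocks, and a deletion rule that matches universal edges with
existential ones, are used in GPP \cite{gpp03,gp08}. Our splitting condition is
the one by which Ranzato detects partition refiners
\cite[Theorem~4.1]{ran14}. It is related to the little brothers of \cite{bg03}
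and the maximal transitions of \cite{cec17}. Replacing counters by resumable
searches is a standard device in arc consistency \cite{bes94,bryz05}. What we add
is the way these are combined, the inheritance of cursors under splits, and the
resulting analysis. No result of these papers is assumed.

\section{Background}

\paragraph{Notation.}
A finite Kripke structure $(\Sigma,\rightarrow,\ell)$ has a set $\Sigma$ of $n$
states, a relation ${\rightarrow}\subseteq\Sigma\times\Sigma$ with $m$
transitions, and a labeling $\ell$ of the states. For $S,T\subseteq\Sigma$, let
$\pre(T)$ be the set of states with a successor in $T$, and write
\[
S\ex T \ \text{ if } S\cap\pre(T)\neq\varnothing,
\qquad
S\all T \ \text{ if } S\subseteq\pre(T).
\]
The blocks of a partition $P$ of $\Sigma$ are nonempty, and $P(s)$ is the block
containing $s$. A pair $(B,C)$ of blocks is an \emph{$\exists$-edge} if $B\ex C$
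and a \emph{$\forall$-edge} if $B\all C$. Every $\forall$-edge is an
$\exists$-edge, and there are at most $\min(m,|P|^2)$ $\exists$-edges.
The partition of the states by label is $P_\ell$.

\paragraph{Simulation Preorder and Equivalence.}
A relation $R$ on $\Sigma$ is a \emph{simulation} if, for all $(s,s')\in R$, we
have $\ell(s)=\ell(s')$ and every transition $s\rightarrow t$ is matched by some
$s'\rightarrow t'$ with $(t,t')\in R$. The identity is a simulation, and
simulations are closed under union and composition. Hence there is a largest
simulation $\Rsim$, and it is a preorder. The classes of $\Rsim\cap\Rsim^{-1}$
form the partition $\Psim$, and $p=|\Psim|$.

\section{Logical Simulation Algorithm}

\subsection{Partition-Relation Pairs}
A \emph{partition-relation pair} (PR) $\langle P,\tle\rangle$ consists of a
partition of $\Sigma$ and a binary relation on its blocks. With it we associate
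\[
\Rel=\{(s,t)\mid P(s)\tle P(t)\},\qquad
\mu(C)=\bigcup\{E\in P\mid C\tle E\},\qquad
\mu^+(C)=\mu(C)\smallsetminus C.
\]
Thus $\mu(C)$ equals $\Rel(t)=\{u\mid (t,u)\in\Rel\}$ for every $t\in C$.
The PR is \emph{sound} if $\Rsim\subseteq\Rel$, in which case $\tle$ is reflexive.
It is \emph{acyclic} if $\tle$ is contained in a linear order on $P$.
The algorithm looks for two kinds of defect.
\begin{itemize}
\item[(1)] A pair $(B,D)$ with $B\tle D$ is \emph{refuted} if $B\all C$ and
$D\nex\mu(C)$ for some $C\in P$.
\item[(2)] An $\exists$-edge $(B,C)$ is a \emph{splitting edge} if $B\nall C$ and
$B\nex\mu^+(C)$.
\end{itemize}

\begin{theorem}\label{stop}
Let $\langle P,\tle\rangle$ be sound and acyclic, and let $\Rel$ relate only
states with equal labels. If there is no refuted pair and no splitting edge, then
$\Rel=\Rsim$.
\end{theorem}
\begin{proof}
Let $\tle^*$ be the reflexive and transitive closure of $\tle$. We claim that
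\begin{equation}\tag{$\dagger$}
\text{if } B\ex C, \text{ then } B\all C' \text{ for some block } C'
\text{ with } C\tle^* C'.
\end{equation}
Fix a linear order containing $\tle$. Among the blocks $C'$ with $B\ex C'$ and
$C\tle^*C'$, which include $C$, take the greatest. Then $B\nex\mu^+(C')$.
Since $(B,C')$ is not a splitting edge, $B\all C'$.

Suppose that $B\tle D$ and $B\ex C$, and take $C'$ as in $(\dagger)$. Since
$(B,D)$ is not refuted, $D\ex\mu(C')$. So $D\ex E$ for some $E$ with $C\tle^*E$.
By induction along a chain, the same conclusion holds when $B\tle^*D$. By
$(\dagger)$ again, $E$ can be chosen with $D\all E$.

Now let $R=\{(s,s')\mid P(s)\tle^*P(s')\}$, which relates only states with equal
labels. If $(s,s')\in R$ and $s\rightarrow t$, the previous paragraph with
$B=P(s)$, $C=P(t)$ and $D=P(s')$ gives a transition $s'\rightarrow t'$ with
$(t,t')\in R$. Thus $R$ is a simulation, and
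$\Rel\subseteq R\subseteq\Rsim\subseteq\Rel$.
\end{proof}

\subsection{Partition and Relation Refinement}
Call a pair $(S,T)$ of sets of states \emph{safe} if $S\times T$ is disjoint from
$\Rsim$. Each kind of defect yields a safe pair, and for the same reason.

\begin{lemma}\label{safe}
In a sound PR, every refuted pair is safe, and so is the pair
$(B\cap\pre(C),\,B\smallsetminus\pre(C))$ for every splitting edge $(B,C)$.
\end{lemma}
\begin{proof}
In both cases the pair $(S,T)$ satisfies $S\all C$ and $T\nex\mu(C)$ for a block
$C$. Let $s\in S$ and $(s,s')\in\Rsim$. There is a transition $s\rightarrow t$
with $t\in C$, hence a transition $s'\rightarrow t'$ with
$(t,t')\in\Rsim\subseteq\Rel$. So $t'\in\mu(C)$, and therefore $s'\notin T$.
\end{proof}

To \emph{split} a block is to replace it by two nonempty parts while leaving
$\Rel$ unchanged: two blocks are related afterwards iff the blocks containing
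them were related before. CSim is given in Figure~\ref{alg}. The set $W$ holds
pairs that await deletion, and $\New$ holds the blocks just created. A
\emph{round} is an iteration of the outer loop. The two parts at line~11 are
nonempty because $B\ex C$ and $B\nall C$.

\begin{figure}[ht]
\centering
\fbox{\begin{tabular}{rl}
1 & $P:=P_\ell$;\ \ ${\tle}:=\mathrm{id}$;\ \ $\New:=P$;\ \ $W:=\varnothing$\\
2 & \kw{loop}\\
3 & \quad compute the $\exists$-edges and the $\forall$-edges of $P$\\
4 & \quad \kw{forall} $\forall$-edges $(B,C)$ and $D\in P$ with $B\in\New$ or $D\in\New$ \kw{do}\\
5 & \qquad \kw{if} $B\tle D$ and $D\nex\mu(C)$ \kw{then} add $(B,D)$ to $W$\\
6 & \quad \kw{while} $W\neq\varnothing$ \kw{do}\\
7 & \qquad choose $(C,E)\in W$ and delete it from $W$ and from $\tle$\\
8 & \qquad \kw{forall} $D$ with $D\ex E$ \kw{do if} $D\nex\mu(C)$ \kw{then}\\
9 & \qquad\quad \kw{forall} $B$ with $B\all C$ \kw{do if} $B\tle D$ \kw{then} add $(B,D)$ to $W$\\
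10 & \quad \kw{if} there is no splitting edge \kw{then return} $\langle P,\tle\rangle$\\
11 & \quad choose a splitting edge $(B,C)$;\ \ $B_1:=B\cap\pre(C)$;\ \ $B_0:=B\smallsetminus\pre(C)$\\
12 & \quad split $B$ into $B_0,B_1$;\ \ $\New:=\{B_0,B_1\}$;\ \ $W:=\{(B_1,B_0)\}$
\end{tabular}}
\caption{The algorithm CSim.}\label{alg}
\end{figure}

Only line~7 changes $\Rel$. So $\Rel$ never grows, and it relates only states
with equal labels.

\begin{lemma}\label{inv}
Every run of CSim has the following properties.
\begin{itemize}
\item[\rm(i)] The PR is always sound, $W$ is a set of safe pairs of $\tle$, and
every block is a union of blocks of $\Psim$.
\item[\rm(ii)] Whenever the condition at line~6 is evaluated, $W$ contains all
refuted pairs.
\item[\rm(iii)] At line~10 the PR is acyclic.
\end{itemize}
\end{lemma}
\begin{proof}
(i) This holds after line~1. Lines 5 and~9 add refuted pairs, which are safe by
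Lemma~\ref{safe}. Deleting a safe pair preserves soundness. The pair $(B_1,B_0)$
at line~12 is in $\tle$ because $B\tle B$ held, and it is safe by
Lemma~\ref{safe}. In particular, the split separates no two equivalent states.

(ii) Suppose that $(B,D)$ is refuted by way of $C$ just after lines~4--5. If $B$
or $D$ is in $\New$, the pair has been added to $W$. Otherwise there was a
previous round, and $B$ and $D$ were blocks in it. Let $C'\supseteq C$ be a block
of that round. Then $B\all C'$, and $\mu(C')$ before the split equals $\mu(C)$
after it. So $(B,D)$ was already refuted when the previous while-loop ended with
$W=\varnothing$, contradicting the induction hypothesis.

Next, deleting $(C,E)$ removes $E$ from $\mu(C)$ and changes no other value of
$\mu$. If this makes a pair $(B,D)$ refuted, then $B\all C$, $D\ex E$, and now
$D\nex\mu(C)$. Lines 8--9 add every such pair.

(iii) Start with any linear order on $P_\ell$, and at each split replace $B$ by
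$B_0$ immediately followed by $B_1$. The only pair of $\tle$ that disagrees with
the new order is $(B_1,B_0)$. It is deleted before line~10 is reached again.
\end{proof}

\begin{theorem}[\textbf{Correctness}]\label{correct}
CSim stops after at most $p$ rounds, with $P=\Psim$ and $\Rel=\Rsim$.
\end{theorem}
\begin{proof}
Each while-loop ends because each iteration shrinks $\tle$. Every round but the
last increases $|P|$, and $|P|\le p$ by Lemma~\ref{inv}(i). On return,
Lemma~\ref{inv} supplies the hypotheses of Theorem~\ref{stop}, so $\Rel=\Rsim$.
As $\tle$ is reflexive, states in the same block are then equivalent. With
Lemma~\ref{inv}(i) this gives $P=\Psim$.
\end{proof}

\section{Efficient Implementation}

We use a random access machine with words of $O(\log n)$ bits. As in
\cite{ran14}, the input consists of $P_\ell$ and the successor lists of the
states. These lists are only read and do not count as working space.
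Let $\cB$ be the set of all blocks that occur during a run. Each split creates
two blocks and increases $|P|$ by one, so $|\cB|\le 2p$.

\subsection{Data Structures}\label{ds}

\noindent\textbf{\emph{Partition:}}
The states are numbered, and an array gives $P(s)$. Each block stores its size
and a doubly linked list of its states in increasing order. A split is carried
out in $O(n+m)$ time by scanning the block and its outgoing transitions.

\medskip\noindent\textbf{\emph{Matrices:}}
The relation $\tle$ is a boolean matrix over $P$, and $W$ is a stack with a
boolean matrix recording membership. At a split, $B_0$ takes the index of $B$ and
$B_1$ takes the next free index, so $O(p)$ entries have to be set. We double the
dimension of a matrix when it is full, at a total cost of $O(p^2)$.

\medskip\noindent\textbf{\emph{Edges:}}
Each block has a list of its incoming $\forall$-edges and a list of its incoming
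$\exists$-edges, in which the $\forall$-edges are flagged. Line~3 rebuilds the
lists from scratch. For each block $B$ in turn, it scans the transitions leaving
$B$, state by state, and counts $|B\cap\pre(C)|$ for each block $C$ that it
meets. To avoid counting a state twice, $C$ remembers the last state counted.
Each $C$ met gives an $\exists$-edge, which is a $\forall$-edge iff the count is
$|B|$. The nonzero counts are then reset. All this takes $O(n+m)$ time.

\subsection{Testing for Transitions}
Lines 5, 8 and 10 need tests of the forms $D\ex\mu(C)$ and $D\ex\mu^+(C)$, where
$C,D\in P$.

\begin{lemma}\label{cursor}
With $O(p^2+n)$ words, these tests can be answered in $O(1)$ time each, plus
$O(p(n+m))$ time over the whole run.
\end{lemma}
\begin{proof}
Let $X$ be $\mu$ or $\mu^+$; we keep one matrix of cursors for each. Membership
of a state in $X(C)$ is decided in constant time. Since $\Rel$ never grows,
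neither does the set $X(C)$ while $C$ is a block.

For $S\subseteq\Sigma$, let $L(S)$ be the sequence that lists the states of $S$
in increasing order, each followed by its outgoing transitions. It is a
subsequence of $L(\Sigma)$, which has $n+m$ items. These sequences are not
stored. An item is given by a state and, if it is a transition, a position in
that state's successor list. For a block $D$, we can step through $L(D)$ in
constant time per item.

The cursor $\cur(D,C)$ is an item of $L(D)$ or an end marker $\infty$. The items
of $L(D)$ before it are said to be \emph{passed for $C$}. We maintain the invariant
\begin{center}
no transition passed for $C$ has its target in $X(C)$.
\end{center}
To test $D\ex X(C)$, advance $\cur(D,C)$ until it is at a transition with target
in $X(C)$, or at $\infty$. This preserves the invariant, and the answer is yes
exactly in the first case.

When a block $C$ is created, initially or by a split, each $\cur(D,C)$ is put at
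the start of $L(D)$. When $B$ is split, then for every surviving block $C$ and
$i=0,1$ we set
\[
\cur(B_i,C):=\text{the first item of $L(B_i)$ not before $\cur(B,C)$, or
$\infty$ if there is none.}
\]
This leaves the set of items passed for $C$ unchanged. If the old cursor is
$\infty$, or its state $s$ lies in $B_i$, it is simply copied. Otherwise the new
cursor is the least state of $B_i$ greater than $s$, or $\infty$. One backward
sweep through $B$ tabulates these values for all $s$. So a split costs
$O(n+p)=O(n)$ time, and there are fewer than $p$ splits.

Finally, fix $C\in\cB$. While $C$ is a block, the set of items passed for $C$
never shrinks, and every advance of a cursor $\cur(\cdot,C)$ enlarges it. Hence
there are at most $|\cB|(n+m)\le 2p(n+m)$ advances in all.
\end{proof}

\subsection{Complexity}

\begin{theorem}\label{complexity}
CSim computes $\Psim$ and the simulation preorder in $O(p^2\log p+n\log n)$ bits
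of space and $O(p(n+m))$ time.
\end{theorem}
\begin{proof}
The output is correct by Theorem~\ref{correct}.

\medskip\noindent\textbf{\emph{Space Complexity.}}
The data structures occupy $O(p^2+n)$ words, that is, $O((p^2+n)\log n)$ bits.
If $p^2\le n$, then $p^2\log n\le n\log n$. Otherwise $p^2\log n\le 2p^2\log p$.

\medskip\noindent\textbf{\emph{Time Complexity.}}
By Lemma~\ref{cursor}, we may count each test as one step. Note that $p^2\le pn$.
\begin{itemize}
\item[(A)] \emph{Lines 1, 3 and 10--12.} Line~1 takes $O(n+p^2)$ time. Line~10
makes at most one test per $\exists$-edge. By Section~\ref{ds}, lines 3 and
10--12 therefore take $O(n+m)$ time in each of the at most $p$ rounds.

\item[(B)] \emph{Lines 4--5.} For each $\forall$-edge $(B,C)$, we let $D$ range
over $P$ if $B\in\New$, and over $\New$ otherwise. Each block of $\cB$ is in
$\New$ for just one round, so the second case gives at most $m|\cB|$ iterations.

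For the first case, let $\delta(B)$ be the least out-degree of a state of $B$.
At most $\delta(B)$ $\forall$-edges leave $B$, so there are at most
$p\sum_{B\in\cB}\delta(B)$ iterations. The quantity
$\Phi=\sum_{B\in P}\delta(B)$ never exceeds $m$. Since
$\delta(B)=\min(\delta(B_0),\delta(B_1))$, a split increases $\Phi$ by
$\max(\delta(B_0),\delta(B_1))\ge\frac12(\delta(B_0)+\delta(B_1))$. Hence
\[
\sum_{B\in\cB}\delta(B)\le
\Phi_{\mathrm{initial}}+2(\Phi_{\mathrm{final}}-\Phi_{\mathrm{initial}})\le 2m .
\]

\item[(C)] \emph{Lines 6--9.} A pair of blocks is deleted at most once, so line~7
runs at most $|\cB|^2$ times. We charge each iteration at lines 8 and~9 to a
block and a transition.

An iteration at line~8 is charged to $C$ and a transition $s\rightarrow t$ from
$D$ to $E$. The deletion just made has removed $t$ from $\mu(C)$.

An iteration at line~9 is charged to $D$ and a transition $s\rightarrow t$ from
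$B$ to $C$. The deletion just made has turned $D\ex\Rel(t)$ from true to false,
because $\Rel(t)=\mu(C)$ contained $E$ before it.

Since $\Rel$ never grows, either event happens at most once for a given block and
state $t$. Moreover, distinct iterations of one line that follow the same
deletion receive distinct charges. So each of the two lines has at most $|\cB|m$
iterations.
\end{itemize}
As $|\cB|\le2p$, the total is $O(p(n+m))$.
\end{proof}

If no state is isolated, and in particular if $\rightarrow$ is total, then
$n\le2m$ and the time is $O(pm)$. This gives the bounds of \cite{cec17}, and
hence those of \cite[Theorem~4.2]{ran14}. Isolated states cause no difficulty.
Those with the same label are equivalent, so one initial pass can set aside all
but one per label, leaving at most $2m+p$ states. The time is then $O(pm)$ plus
the $O(n+p^2)$ steps spent in writing the output.

\section{Conclusion and Further Work}
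CSim computes the simulation preorder with the time of \cite{rt10} and the space
of GPP. Its correctness follows from one safety lemma and one stopping criterion,
and its running time from the fact that no cursor moves backwards. The same proof
covers the setting of \cite{cec17}, where one seeks the largest simulation inside
a given preorder $R_0$: start from the classes of $R_0$ with their partial order,
and replace equality of labels by membership in $R_0$.

The space bound still exceeds the $O(p^2+n\log p)$ bits of the output by
logarithmic factors. We do not know whether these can be removed while keeping
$O(pm)$ time. It would also be useful to see how far cursors simplify the
algorithms for labeled transition systems in \cite{cec13}.

\begin{thebibliography}{99}
\small

\bibitem{bes94}
C.~Bessi\`ere.
Arc-consistency and arc-consistency again.
\emph{Artificial Intelligence}, 65(1):179--190, 1994.

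\bibitem{bryz05}
C.~Bessi\`ere, J.-C.~R\'egin, R.H.C.~Yap and Y.~Zhang.
An optimal coarse-grained arc consistency algorithm.
\emph{Artificial Intelligence}, 165(2):165--185, 2005.

\bibitem{bg03}
D.~Bustan and O.~Grumberg.
Simulation-based minimization.
\emph{ACM Trans.\ Comput.\ Log.}, 4(2):181--206, 2003.

\bibitem{cec13}
G.~C\'ec\'e.
Three simulation algorithms for labelled transition systems.
arXiv:1301.1638, 2013.

\bibitem{cec17}
G.~C\'ec\'e.
Foundation for a series of efficient simulation algorithms.
In \emph{Proc.\ LICS'17}, 2017. arXiv:1709.01826.

\bibitem{gpp03}
R.~Gentilini, C.~Piazza and A.~Policriti.
From bisimulation to simulation: coarsest partition problems.
\emph{J.\ Automated Reasoning}, 31(1):73--103, 2003.

\bibitem{gp08}
R.~van Glabbeek and B.~Ploeger.
Correcting a space-efficient simulation algorithm.
In \emph{Proc.\ CAV'08}, LNCS 5123, pp.~517--529, 2008.

\bibitem{hhk95}
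M.R.~Henzinger, T.A.~Henzinger and P.W.~Kopke.
Computing simulations on finite and infinite graphs.
In \emph{Proc.\ FOCS'95}, pp.~453--462, 1995.

\bibitem{ran14}
F.~Ranzato.
An efficient simulation algorithm on Kripke structures.
\emph{Acta Informatica}, 51(2):107--125, 2014.
Theorem numbers refer to arXiv:1212.1089.

\bibitem{rt10}
F.~Ranzato and F.~Tapparo.
An efficient simulation algorithm based on abstract interpretation.
\emph{Inf.\ Comput.}, 208(1):1--22, 2010.

\end{thebibliography}
\end{document}
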